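\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[ruled,algo2e]{algorithm2e}
\usepackage{hyperref}
\setlist[enumerate]{nosep,topsep=0.3em,label=(\roman*)}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Vi}{V^{\circ}}
\newcommand{\B}{\mathcal{B}}

\title{A Constant-Factor Approximation for $k$-Person Asymmetric Path TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a polynomial-time constant-factor approximation for the $k$-Person Asymmetric Traveling Salesman Path Problem ($k$-ATSPP), which asks for exactly $k$ walks from $s$ to $t$ of minimum total length that together visit all vertices of a digraph. The number $k$ is part of the input, and the constant does not depend on it. In earlier work, the ratio or the exponent of the running time grows with $k$, or more than $k$ walks are used. Our starting point is the idea behind Zenklusen's $1.5$-approximation for Path TSP: list the cuts of small load, compute a second solution that is good on all of them, and average, leaving the other cuts to their slack. We show that constantly many such steps turn a weakly connected solution into one that meets every cut constraint exactly, without changing the number of walks. The first solution is obtained from the recently announced strong thin tree theorem. Our result also bounds the integrality gap of the natural relaxation by a constant.
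\end{abstract}

\section{Introduction}

In $k$-ATSPP, we are given a digraph $G=(V,E)$ with lengths $\ell\colon E\to\mathbb{Q}_{\ge0}$, two vertices $s$ and $t$, and an integer $k\ge1$. We look for $k$ walks from $s$ to $t$, of minimum total length, such that each vertex lies on one of them. For $k=1$ this is the path version of the Asymmetric TSP (ATSP). That case has a constant-factor approximation by results of Feige and Singh~\cite{FS} and of Svensson, Tarnawski, and V\'egh~\cite{STV}. Its natural relaxation has constant integrality gap~\cite{KTV}, and the constants have been improved several times~\cite{TV,Vygen,HY}. For general $k$, to our knowledge, no polynomial-time algorithm with a ratio independent of $k$ was known; see Table~\ref{tab:prev}.

\begin{table}[h]
\centering
\begin{tabular}{lll}
Reference & Ratio & Running time\\ \toprule
Friggstad, Salavatipour, and Svitkina~\cite{FSS} & $O(k^2\log n)$ & polynomial\\
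Friggstad~\cite{Friggstad} & $O(k\log n)$ & polynomial\\
Christalla and Traub~\cite{CT} & $O(k)$ & $n^{O(k)}$\\
Li~\cite{Li} & $\alpha+\epsilon$ & polynomial for fixed $k$ and $\epsilon$
\end{tabular}
\caption{Earlier guarantees for $k$-ATSPP. Here $n=|V|$, and $\alpha$ is any constant ratio achievable for ATSP. The last two results also allow each walk to have its own pair of endpoints.}
\label{tab:prev}
\end{table}

To explain the difficulty, we describe the natural relaxation. After adding a new source and a new sink, we may assume that no arc enters $s$ or leaves $t$. Let $\Vi=V\setminus\{s,t\}$. Unless stated otherwise, a \emph{set} is a nonempty subset of $\Vi$. A \emph{flow} is a vector $x\in\mathbb{R}^E_{\ge0}$ that satisfies flow conservation on $\Vi$. Its \emph{value} is $x(\delta^+(s))$, and its length is $\ell(x)=\sum_e\ell(e)x(e)$. The \emph{load} of a set $U$ is
\[
\rho_x(U)=x(\delta^-(U))=x(\delta^+(U)).
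\]
The relaxation is
\begin{equation}\label{eq:LP}\tag{LP}
\min\{\ell(x) : x\text{ is a flow of value }k,\ \rho_x(U)\ge1\text{ for every set }U\}.
\end{equation}
We call a flow \emph{feasible} if it satisfies these constraints. An integral feasible flow splits into $k$ paths and some cycles, and the cycles can be spliced into the paths. So the integral feasible flows are exactly the solutions of $k$-ATSPP.

Algorithms for ATSP are free to multiply $x$ by a constant, and they use this freedom throughout. Here, scaling also multiplies the number of walks. Even one extra walk cannot be removed afterwards at bounded cost, because the optimum for $k+1$ walks can be zero while the optimum for $k$ walks is positive~\cite{Friggstad}. Likewise, a flow of value $k$ with all loads at least $1-\epsilon$ is useless in general once $\epsilon\ge1/(k+1)$. Both kinds of constraints in \eqref{eq:LP} must therefore be kept essentially exactly.

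\subsection{Further discussion on prior results and motivation}

Friggstad~\cite{Friggstad} quantified what extra walks can buy. For any integer $b\geq 1$, he finds at most $k+k/b$ walks of length $O(b\log n)$ times the value of the relaxation. Getting down to $k$ walks is the source of the factor $k$ in his ratio. He also showed that no ratio is achievable, unless $\mathsf{P}=\mathsf{NP}$, if each walk has its own pair of endpoints and $k$ is unbounded. Hence the algorithms of~\cite{CT,Li}, which solve this more general problem, cannot be made polynomial in $k$.

A similar need for exactness arises in symmetric Path TSP, where cuts of small load obstruct the parity correction of Christofides' algorithm. Zenklusen~\cite{Zenklusen} removed this obstruction as follows. Given an optimal solution $x^*$ of the relaxation, he considers all $s$-$t$ cuts whose load is below a generous threshold. There are polynomially many by a theorem of Karger~\cite{Karger}. He computes a second solution $y$ that, on each of these cuts, is either tight in a harmless way or has a surplus. In the average of $x^*$ and $y$, the small cuts are taken care of by $y$, and all other cuts by the slack of $x^*$. We carry this scheme over to $k$-ATSPP and iterate it. His dynamic program is replaced by a minimum cost flow computation.

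We also build on several other known ideas. These are the rounding of thin trees through circulations~\cite{AGMOS}, Bencz\'ur's analysis of crossing near-minimum cuts~\cite{Benczur}, and Svensson's algorithm for ATSP~\cite{Svensson}. Cuts of small load were used for $k=1$ by Friggstad, Gupta, and Singh~\cite{FGS}.

\subsection{Our results}

\begin{theorem}\label{thm:main}
There are a constant $c$ and a polynomial-time algorithm that, for every feasible instance of $k$-ATSPP, returns a solution of length at most $c$ times the value of \eqref{eq:LP}.
\end{theorem}

Every solution of the relaxation used in~\cite{Friggstad} is feasible for \eqref{eq:LP}, so that relaxation has constant integrality gap too. By the reductions in~\cite[Section~2.4]{Friggstad}, Theorem~\ref{thm:main} extends to walks with free endpoints, and to $k$ sources and $k$ sinks that may be paired arbitrarily.

Besides standard facts on network flows~\cite{Schrijver}, the proof uses the following three results.

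\begin{theorem}[Karger~\cite{Karger}; Nagamochi, Nishimura, and Ibaraki~\cite{NNI}]\label{thm:karger}
In a connected undirected graph with positive weights, there are $O(n^4)$ cuts of at most twice the minimum weight, and they can be listed in polynomial time.
\end{theorem}

\begin{theorem}[Friggstad and Swamy~\cite{FSw}]\label{thm:relaxed}
Given a flow $x$ of value $1$ with $\rho_x(U)\ge2/3$ for every set $U$, one can find in polynomial time an $s$-$t$ walk of length $O(\ell(x))$ that visits all vertices.
\end{theorem}

\begin{theorem}[OpenAI~\cite{OpenAI}]\label{thm:thin}
There are a constant $C_0\ge1$ and a polynomial-time algorithm that finds, in any $\kappa$-edge-connected loopless multigraph, a spanning tree containing at most a $C_0/\kappa$ fraction of the edges of each cut.
\end{theorem}

Theorem~\ref{thm:relaxed} is proved in~\cite{FSw} for every constant above $1/2$ in place of $2/3$. Theorem~\ref{thm:thin} comes from a recent preprint. Our result depends on it, and it is used only in Lemma~\ref{lem:thincost}.

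\subsection{Organization of the paper}

Section~\ref{sec:approach} presents the algorithm and derives Theorem~\ref{thm:main} from four propositions. Section~\ref{sec:strands} describes the structure of the sets of small load. Section~\ref{sec:good} uses this structure to prove two of the propositions. The other two are proved in Sections~\ref{sec:connected} and~\ref{sec:rounding}.

\section{Our approach}\label{sec:approach}

We fix the constants
\[
\gamma=\tfrac1{100},\qquad \eta=\tfrac{\gamma}{32},\qquad \sigma=\tfrac{\gamma}{2},\qquad m=\tfrac1\sigma=200 .
\]
All constants hidden in $O(\cdot)$ are absolute, and ``compute'' means in polynomial time.

We do not round a solution of \eqref{eq:LP} directly. We first look for a feasible flow whose entries have a constant common denominator $W$. It is convenient to multiply such a flow by $W$.

\begin{definition}[cover]
Let $W$ be a positive integer. A \emph{$W$-cover} is an integral flow $b$ of value $Wk$ with $\rho_b(\{v\})\ge W$ for all $v\in\Vi$. Its \emph{connectivity} is $\lambda(b)=\min_U\rho_b(U)$, where $U$ ranges over all sets. Its \emph{deficit} is $W-\lambda(b)$.
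\end{definition}

A cover without deficit can be rounded, and a connected cover can be found.

\begin{proposition}\label{prop:round}
Given a $W$-cover $b$ with $\lambda(b)\ge W$, one can compute an integral feasible flow of length at most $207\,\ell(b)$.
\end{proposition}

\begin{proposition}\label{prop:connected}
There is a constant $W_0$ such that, given a feasible flow $x$, one can compute a $W_0$-cover $b$ with $\lambda(b)\ge1$ and $\ell(b)=O(\ell(x))$.
\end{proposition}

It remains to remove a constant deficit. For a $W$-cover $b$ with $\lambda(b)\ge1$, we concentrate on the family
\[
\B(b)=\{U : \rho_b(U)<(1+\gamma)\lambda(b)\}.
\]
Adding a $1$-cover that enters every set in $\B(b)$ raises both $W$ and the connectivity. This improves their ratio, but it may leave the deficit unchanged. We need a surplus on the deficient sets.

\begin{definition}[$b$-good cover]
Let $b$ be a $W$-cover. An $m$-cover $y$ is \emph{$b$-good} if every $U\in\B(b)$ satisfies either
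\begin{enumerate}
\item $\rho_y(U)\ge m+1$, or
\item $\rho_y(U)\ge m$ and $\rho_b(U)\ge W$.
\end{enumerate}
\end{definition}

A surplus cannot be expected on a set that is tight for the relaxation. However, only a set containing a cycle of $b$ can be deficient. So we first modify the instance in such a way that sets containing cycles are far from tight.

\begin{definition}[slack]
A feasible flow $x$ \emph{has slack} if $\rho_x(U)\ge1+\sigma$ for every set $U$ that contains a directed cycle of $\supp(x)$.
\end{definition}

\begin{proposition}\label{prop:slack}
Given a feasible flow $x^*$ in $G$, one can compute
\begin{enumerate}
\item a digraph $G'=(V',E')$ with $s,t\in V'\subseteq V$, whose arc lengths are distances in $G$,
\item a feasible flow $x$ in $G'$ that has slack and satisfies $\supp(x)=E'$, and
\item closed walks in $G$, each meeting $V'$, that together visit $V\setminus V'$,
\end{enumerate}
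such that $x$ and the closed walks have total length $O(\ell(x^*))$.
\end{proposition}

\begin{proposition}\label{prop:good}
Let $x$ be a feasible flow that has slack and is positive on all arcs. Given $x$ and a $W$-cover $b$ with $\lambda(b)\ge1$, one can compute a $b$-good $m$-cover of length $O(\ell(x)+\ell(b))$.
\end{proposition}

Algorithm~\ref{alg:main} combines these statements.

\begin{algorithm2e}[h]
\begin{enumerate}[label=\arabic*.,leftmargin=1.5em,itemsep=0.2em]
\item Compute an optimal solution $x^*$ of \eqref{eq:LP}.
\item Compute $G'$, $x$, and closed walks by Proposition~\ref{prop:slack}. Steps 3 to 5 take place in $G'$.
\item Compute a $W_0$-cover $b_0$ by Proposition~\ref{prop:connected}. With $\lambda_0=(m+1)/\gamma$, set $b=\lambda_0b_0$ and $W=\lambda_0W_0$.
\item While $\lambda(b)<W$, compute a $b$-good $m$-cover $y$, and replace $(b,W)$ by $(b+y,W+m)$.
\item Round $b$ by Proposition~\ref{prop:round}.
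\item Replace each arc by a shortest path in $G$, add the closed walks from step 2, and return the result.
\end{enumerate}
\caption{A constant-factor approximation for $k$-ATSPP}
\label{alg:main}
\end{algorithm2e}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Throughout step 4, $b$ is a $W$-cover with $\lambda(b)\ge\lambda_0$. Consider one iteration and a set $U$. If $U\notin\B(b)$, then
\[
\rho_b(U)\ge(1+\gamma)\lambda(b)\ge\lambda(b)+m+1 .
\]
If $U\in\B(b)$, then $\rho_{b+y}(U)$ is at least $\lambda(b)+m+1$ or at least $W+m$, because $y$ is $b$-good. Since $\lambda(b)+1\le W$, we get $\lambda(b+y)\ge\lambda(b)+m+1$. Thus the deficit drops by at least one, and there are at most $\lambda_0W_0$ iterations. This number is a constant.

By Proposition~\ref{prop:good}, each iteration increases $\ell(x)+\ell(b)$ by at most a constant factor. So the final cover has length $O(\ell(x))=O(\ell(x^*))$. Propositions~\ref{prop:round} and~\ref{prop:slack} then show that the output is an integral feasible flow of length $O(\ell(x^*))$. Finally, \eqref{eq:LP} can be solved and $\lambda(b)$ can be determined in polynomial time using minimum cut computations.
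\end{proof}

We close this section with a rounding lemma that is needed twice.

\begin{lemma}\label{lem:bundle}
Let $g$ be a flow of integer value, or a circulation, in any digraph with nonnegative lengths. Let $Q_1,\dots,Q_r$ be disjoint vertex sets, and let $E_i\subseteq\delta^-(Q_i)$ satisfy $g(E_i)\ge1$. One can compute vertices $p_i,q_i\in Q_i$ and an integral vector $h\ge0$ on $\supp(g)$ such that $h\le\lceil g\rceil+1$, $\ell(h)\le\ell(g)$, and $h(E_i)\ge1$ for all $i$. Moreover, adding one unit from $p_i$ to $q_i$ for each $i$ turns $h$ into a flow of the same value as $g$, or into a circulation, respectively.
\end{lemma}
\begin{proof}
Choose $0\le g'\le g$ with $g'(E_i)=1$, and create a vertex $z_i$ for each $i$. For each $e=(u,v)\in E_i$, move $g'(e)$ units from $e$ to two new arcs $(u,z_i)$ and $(z_i,v)$, of lengths $\ell(e)$ and $0$. By flow integrality, we can round every entry up or down without increasing the length, while keeping conservation, the value, and exactly one unit through each $z_i$. This unit enters $z_i$ on the copy of some arc $e=(u,p_i)\in E_i$ and leaves to some $q_i\in Q_i$. Put it back on $e$.
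\end{proof}

\section{The structure of sets of small load}\label{sec:strands}

In this section, $b$ is a flow of arbitrary value with $\rho(U):=\rho_b(U)\ge1$ for all sets $U$. A set is \emph{small} if $\rho(U)<1+\gamma$. Identify $s$ with $t$ and ignore directions. The cut around $U$ then has weight $2\rho(U)$, so Theorem~\ref{thm:karger} lets us list all small sets.

For disjoint $A,A'\subseteq V$, let $b(A,A')$ be the value of $b$ on the arcs from $A$ to $A'$, and let $b(A:A')=b(A,A')+b(A',A)$. We write $b[U]$ for the restriction of $b$ to the arcs inside $U$. Submodularity and flow conservation give, for sets $A$ and $A'$,
\begin{align}
\rho(A\cup A')&\le\rho(A)+\rho(A')-1 &&\text{if }A\cap A'\ne\emptyset,\label{eq:union}\\
b(A:A')&=\rho(A)+\rho(A')-\rho(A\cup A') &&\text{if }A\cap A'=\emptyset.\label{eq:between}
\end{align}

Consider a sequence $A_1,\dots,A_r$ of disjoint sets. \emph{Gap} $j$ lies between $A_j$ and $A_{j+1}$. An arc between $A_p$ and $A_q$ with $p<q$ \emph{spans} the gaps $p,\dots,q-1$, and it is \emph{backward} if it goes from $A_q$ to $A_p$. A gap is \emph{weak} if the backward arcs spanning it have total value less than $\eta$.

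\begin{lemma}\label{lem:structure}
One can compute a partition of $\Vi$ into \emph{blocks}, and for each block $K$ a closed walk $Z_K$ visiting all of $K$, with $\sum_K\ell(Z_K)=O(\ell(b))$. Call a block \emph{narrow} if its load is at most $9/8$, and \emph{wide} otherwise. One can further partition the narrow blocks into sequences, called \emph{strands}, such that
\begin{enumerate}
\item\label{it:heavy} $b(K,K')\ge3/4$ whenever $K'$ directly follows $K$ in a strand,
\item\label{it:weak} all gaps of all strands are weak, and
\item\label{it:inside} every small set that is a union of blocks lies within one strand.
\end{enumerate}
\end{lemma}

The proof needs two preparations. The first covers the small sets by regions with bounded overlap. Its main step is a variant of Bencz\'ur's argument that near-minimum cuts do not form combs~\cite{Benczur}.

\begin{lemma}\label{lem:regions}
One can compute sets, called \emph{regions}, each of load less than $1+3\gamma$, such that every small set lies in a region and every vertex lies in at most six regions.
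\end{lemma}
\begin{proof}
We first show the following.
\begin{quote}
$(*)$ There are no small sets $M,U_1,U_2,U_3$ such that each $U_i$ meets $M$ and has a vertex outside the other three sets.
\end{quote}
Suppose there are. Let $X$ be their union, let $X_i$ be the union without $U_i$, and let $P_i=X\setminus X_i\ne\emptyset$. By \eqref{eq:union}, $\rho(X)<1+4\gamma$ and $\rho(X_i)<1+3\gamma$. By \eqref{eq:between},
\[
b(P_i:V\setminus X)=2\rho(P_i)-b(P_i:X_i)=\rho(P_i)+\rho(X)-\rho(X_i)>1-3\gamma .
\]
The $P_i$ are disjoint, so $3-9\gamma<2\rho(X)<2+8\gamma$. This is false, which proves $(*)$.

For a small set $M$, let $M^+$ be the union of all small sets that meet $M$. Apply $(*)$ to a minimal subfamily that, together with $M$, covers $M^+$. This shows that $M^+$ is the union of $M$ and at most two small sets meeting $M$, which we may take to be inclusion-maximal. Hence $\rho(M^+)<1+3\gamma$.

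Let $\mathcal{M}$ be a maximal family of pairwise disjoint inclusion-maximal small sets. The regions are the sets $M^+$ for $M\in\mathcal{M}$. Every inclusion-maximal small set $X$ meets a member of $\mathcal{M}$, so it lies in a region. Also, $X$ meets at most two members of $\mathcal{M}$. This is clear if $X\in\mathcal{M}$. Otherwise no member is contained in $X$, and $(*)$ applies.

Finally, let $v$ lie in some region, and fix an inclusion-maximal small set $X\ni v$. If $v\in M^+$, then some small set containing $v$ meets $M$, so $M$ meets $X^+$. As $X^+$ is a union of at most three inclusion-maximal small sets, at most six members of $\mathcal{M}$ meet it.
\end{proof}

The second preparation gets rid of gaps that are not weak.

\begin{lemma}\label{lem:merge}
Let $A_1,\dots,A_r$ be disjoint sets with union $A$. Suppose we have a closed walk visiting all of $A_j$ for each $j$, and a walk from $A_j$ to $A_{j+1}$ for each $j<r$. Let $L$ be the total length of these walks. One can cut the sequence at weak gaps into intervals, and compute for each interval a closed walk visiting all its vertices, of total length $O(L+\ell(b[A]))$.
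\end{lemma}
\begin{proof}
The vector $b/\eta$ fractionally covers the gaps that are not weak by backward arcs. Interval matrices are totally unimodular, so we can compute an inclusion-minimal integral cover of length at most $\ell(b[A])/\eta$. By minimality, each gap is spanned by at most two chosen arcs.

A chosen arc from $A_q$ to $A_p$ extends to a closed walk visiting $A_p\cup\dots\cup A_q$. This uses the walks between consecutive sets once, and the closed walks of $A_p,\dots,A_q$ at most twice each. Each $A_j$ is involved with at most four chosen arcs. We cut the sequence at the gaps that no chosen arc spans, and unite the closed walks within each interval.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
\emph{Intervals of a region.} Let $R$ be a region. Let the arcs entering $R$ start at a new source, let the arcs leaving $R$ end at a new sink, and give these arcs length zero. Theorem~\ref{thm:relaxed}, applied to $b/\rho(R)$, gives a walk of length $O(\ell(b[R]))$ visiting all of $R$. Order the vertices of $R$ by their first visits, and apply Lemma~\ref{lem:merge} to this sequence of singletons. We obtain intervals $I_1,\dots,I_r$ separated by weak gaps, with closed walks of total length $O(\ell(b[R]))$.

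Let $S_j=I_1\cup\dots\cup I_j$, let $\xi=3\gamma+\eta$, and for $X\subseteq R$ let $a(X)=b(V\setminus R,X)$. Since the gaps are weak, $\rho(S_j)<a(S_j)+\eta<1+\xi$. The flow from $S_{i-1}$ to later intervals is at most $\rho(S_{i-1})$, so
\begin{equation}\label{eq:interval}
\rho(I_i\cup\dots\cup I_j)<a(S_j)+2\eta<9/8\qquad\text{for all }i\le j .
\end{equation}
From $\rho(I_1)\ge1$ we get $a(R\setminus I_1)<\xi$. For $j\ge2$, the inequality $\rho(I_j)\ge1$ then gives $b(S_{j-1},I_j)>1-\xi-\eta$. Comparing with $\rho(S_{j-1})<1+\xi$ yields $b(S_{j-1},R\setminus S_j)<2\xi+\eta$. Therefore, for $j<r$,
\begin{equation}\label{eq:consecutive}
b(I_j,I_{j+1})>1-3\xi-2\eta>3/4
\qquad\text{and}\qquad
b(S_{j-1}:R\setminus S_j)<2\xi+2\eta<1/2 .
\end{equation}

\emph{Preliminary blocks.} Take the intervals of all regions, and repeatedly merge sets that intersect. Add a singleton for each vertex in no region. The resulting sets are the \emph{preliminary blocks}. Uniting the closed walks of the intervals gives closed walks for them. Their total length is $O(\ell(b))$, as each arc lies in at most six regions.

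Call a set $X$ \emph{solid} if $b(S:X\setminus S)>1/2$ for all $\emptyset\ne S\subsetneq X$. By \eqref{eq:between}, all intervals and all small sets are solid. The union of two intersecting solid sets is solid, so the preliminary blocks are solid too.

Let $U$ be a small union of preliminary blocks, and let $R\supseteq U$ be a region. Then $U$ and each preliminary block in $U$ are solid unions of intervals of $R$. By the second inequality in \eqref{eq:consecutive}, each of them consists of consecutive intervals. Using \eqref{eq:interval} and \eqref{eq:consecutive}, we conclude:
\begin{quote}
$(**)$ The preliminary blocks in $U$ can be ordered as $K_1,\dots,K_p$ such that $b(K_i,K_{i+1})\ge3/4$ for all $i<p$, and every union of consecutive $K_i$ has load at most $9/8$.
\end{quote}

\emph{Blocks and strands.} For distinct preliminary blocks $K,K'$ of load at most $9/8$, write $K\to K'$ if $b(K,K')\ge3/4$. Each of them has at most one successor and at most one predecessor, so this relation consists of disjoint paths and cycles. The shortest arcs from $K$ to $K'$, over all pairs $K\to K'$, have total length at most $\frac43\ell(b)$.

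We merge each cycle into one block, and we merge along each path according to Lemma~\ref{lem:merge}. Preliminary blocks of load above $9/8$ remain as they are. This gives the blocks, with closed walks of total length $O(\ell(b))$. The strands are the maximal runs of narrow blocks along the paths, and the single narrow blocks that come from cycles. Properties \ref{it:heavy} and \ref{it:weak} hold by construction.

Let $U$ be a small union of blocks. By $(**)$, its preliminary blocks are consecutive on one path or cycle. In the case of a cycle, $U$ is a single narrow block. In the case of a path, the blocks in $U$ are consecutive, and they are narrow by $(**)$. This proves \ref{it:inside}.
\end{proof}

\section{Computing good covers and creating slack}\label{sec:good}

\subsection{Good covers}

The next lemma forces a flow to enter all sets that lie within given sequences of vertices. The length of a sequence $v_1,\dots,v_r$ is $\sum_{i<r}\dist(v_i,v_{i+1})$.

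\begin{lemma}\label{lem:enter}
Let $\Vi$ be partitioned into sequences of total length $L<\infty$. Let $\tau\colon\Vi\to\{1,1+\sigma\}$, and let $x$ be a flow of value $k$ with $\rho_x(U)\ge\tau(v)$ for all sets $U$ and all $v\in U$. One can compute a flow $y$ of value $k$, with $my$ integral and $\ell(y)\le2\ell(x)+12L$, such that $\rho_y(U)\ge\tau(v)$ whenever $v\in U$ and $U$ lies within one sequence.
\end{lemma}
\begin{proof}
Call an arc \emph{inner} if both its ends are in the same sequence, and \emph{outer} otherwise. We build a network with three layers. Each $v\in\Vi$ has a node $v^1$ in layer 1, nodes $v^-,v^+$ in layer 2, and a node $v^3$ in layer 3. There are the following arcs.
\begin{enumerate}
\item An outer arc $(u,v)$ becomes $(u^3,v^1)$, where $s^3=s$ and $t^1=t$.
\item An inner arc has one copy in layer 1 and one in layer 3.
\item For consecutive vertices $u,v$ of a sequence, there are \emph{forward arcs} $(u^1,v^1)$, $(u^+,v^-)$, and $(u^3,v^3)$ of length $\dist(u,v)$.
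\item For each $v$ there are arcs $(v^1,v^-)$, $(v^+,v^3)$, and $(v^1,v^3)$, and a \emph{visiting arc} $(v^-,v^+)$ with lower bound $\tau(v)$. All four have length zero.
\end{enumerate}
We claim that this network has a flow of value $k$ and length at most $2\ell(x)+12L$ that respects the lower bounds. Fix the flow $x(e)$ on each outer arc $e$. Give capacity $x(e)$ to each copy of an inner arc $e$, capacity $4$ to the forward arcs, and infinite capacity to the arcs in (iv). It suffices to complete the flow for each sequence separately.

Let $A$ be the vertex set of a sequence. For $X\subseteq A$, let $a(X)$ and $d(X)$ be the values of the outer arcs with head in $X$ and with tail in $X$, respectively. Let $S$ be a set of nodes belonging to $A$ that no arc of infinite capacity leaves. Let $S_1,S_3\subseteq A$ be its parts in layers 1 and 3, so that $S_1\subseteq S_3$. By Hoffman's theorem, we must show that
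\begin{equation}\label{eq:hoffman}
a(S_1)-d(S_3)+\sum_{v:\,v^-\notin S,\,v^+\in S}\tau(v)\ \le\ x(S_1,A\setminus S_1)+x(S_3,A\setminus S_3)+4p ,
\end{equation}
where $p$ is the number of forward arcs leaving $S$. Flow conservation gives
\begin{equation}\label{eq:cons}
a(S_1)-d(S_3)=x(S_1,A\setminus S_1)-x(A\setminus S_1,S_1)-d(S_3\setminus S_1).
\end{equation}
Let $j$ be the number of terms of the sum in \eqref{eq:hoffman}. Between any two visiting arcs that enter $S$, some forward arc of layer 2 leaves $S$. Hence $j\le p+1$. If $j=0$ or $p\ge1$, the sum is at most $4p$, and \eqref{eq:hoffman} follows from \eqref{eq:cons}.

The remaining case is $j=1$ and $p=0$. The vertex $v$ in the sum lies in $I=S_3\setminus S_1$, so
\[
\tau(v)\le\rho_x(I)\le d(I)+x(A\setminus S_1,S_1)+x(S_3,A\setminus S_3).
\]
Adding \eqref{eq:cons} gives \eqref{eq:hoffman}. This proves the claim.

Now drop the capacities and the fixed values, and compute a shortest flow of value $k$ that respects the lower bounds. As these are multiples of $1/m$, we may take all entries to be multiples of $1/m$. Map this flow back to the original graph, replacing forward arcs by shortest paths. Call the result $y$.

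Decompose the network flow into $s$-$t$ paths and cycles. Those using the visiting arc of $v$ have total weight at least $\tau(v)$. Each of them contains an outer arc, because layer 2 is acyclic and only outer arcs return to an earlier layer. So its image visits both $v$ and a vertex outside the sequence of $v$. It therefore enters every set $U\ni v$ that lies within this sequence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:good}]
Decompose $b$ integrally into $s$-$t$ paths and cycles, and let $b^\circ$ be the sum of the cycles. Set $\tau(v)=1+\sigma$ if $v$ lies on one of the cycles, and $\tau(v)=1$ otherwise.

The flow $x+b^\circ$ satisfies the hypothesis of Lemma~\ref{lem:enter}. Indeed, let $v\in U$ lie on one of the cycles. If this cycle stays in $U$, then $\rho_x(U)\ge1+\sigma$, because $x$ has slack and is positive on all arcs. Otherwise $\rho_{x+b^\circ}(U)\ge2$.

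Apply Lemma~\ref{lem:structure} to $b/\lambda(b)$, whose small sets are the members of $\B(b)$. Turn each strand into a sequence of vertices by listing its blocks in order, each in the order of its closed walk. Each vertex of a wide block forms a sequence by itself. By property \ref{it:heavy}, the sequences have total length $O(\ell(b))$. Let $y'$ be the flow from Lemma~\ref{lem:enter}, and set
\[
y=my'+(m+1)\sum_KZ_K ,
\]
where closed walks are regarded as integral circulations. Then $y$ is an $m$-cover of length $O(\ell(x)+\ell(b))$.

Let $U\in\B(b)$. If $U$ contains part but not all of a block $K$, then $Z_K$ enters $U$, and $\rho_y(U)\ge m+1$. Otherwise $U$ lies within one sequence, and $\rho_y(U)\ge m\tau(v)$ for every $v\in U$. If some $v\in U$ lies on a cycle of the decomposition, this is at least $m+1$. If not, then $\rho_y(U)\ge m$, and the $s$-$t$ paths through any $v\in U$ have total weight at least $W$. All of them enter $U$, so $\rho_b(U)\ge W$.
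\end{proof}

\subsection{Creating slack}

To create slack, we remove all backward arcs from the strands of $x^*$. This changes the loads only slightly, since all gaps are weak.

\begin{proof}[Proof of Proposition~\ref{prop:slack}]
Apply Lemma~\ref{lem:structure} to $x^*$. Choose one representative in each narrow block. Let $V'$ consist of $s$, $t$, the representatives, and all vertices of wide blocks. The closed walks in the proposition are the $Z_K$ of the narrow blocks. We work on $V'$ with the distances of $G$ as lengths.

Define a flow $x_1$ from $x^*$ as follows. Delete the arcs inside narrow blocks, and move every endpoint in a narrow block to its representative. Then add one unit along a cycle through each wide block with at least two vertices, obtained by shortcutting $Z_K$. Narrow blocks have load at most $9/8$, so $\ell(x_1)=O(\ell(x^*))$.

A set that splits a wide block has $x_1$-load at least $2$. Every other set has the same load as its preimage has in $x^*$. Hence $x_1$ is feasible, and each set of $x_1$-load below $1+\gamma$ lies within one strand. The strands are now sequences of vertices, still with properties \ref{it:heavy} and \ref{it:weak}. By \ref{it:heavy}, their total length is at most $\frac43\ell(x_1)$.

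We modify each strand $v_1,\dots,v_r$ as follows. Call an arc \emph{outer} if it has exactly one end in the strand. Let $A_i$ and $D_i$ be the values of the outer arcs with head and with tail in $\{v_1,\dots,v_i\}$, respectively. Let $f_i$ and $g_i$ be the values of the non-backward and of the backward arcs of the strand that span gap $i$. All four numbers are zero for $i=0$, and $f_r=g_r=0$. Then $A_i-D_i=f_i-g_i$ and $g_i<\eta$. For $0\le i\le r$, define
\[
A'_i=\min_{j\ge i}\,(A_j+g_j),\qquad D'_i=\max_{h\le i}\,(D_h-g_h).
\]
Both sequences are nondecreasing. Also $0\le A'_i-A_i\le g_i$ and $0\le D_i-D'_i\le g_i$, so nothing changes for $i\in\{0,r\}$. For $h<j$, the load of $\{v_{h+1},\dots,v_j\}$ gives
\[
1\le A_j-A_h+f_h+g_j=(A_j+g_j)-(D_h-g_h).
\]
Hence
\begin{equation}\label{eq:cover}
A'_i-D'_{i-1}\ge1\qquad\text{for }i=1,\dots,r .
\end{equation}

\emph{Moving the ends of outer arcs.} Take the backward arcs with their $x_1$-values, and put $g_i-(A'_i-A_i)\ge0$ on each arc $(v_i,v_{i+1})$. This vector sends $A'_i-A_i$ units net backward across gap $i$. So it decomposes into cycles and into paths that transport the head distribution $A$ to $A'$. We append these paths to the outer arcs and shortcut. In the same way, using $g_i-(D_i-D'_i)$ on $(v_i,v_{i+1})$, we get paths from the tail distribution $D'$ to $D$, which we prepend. For each of the two families of paths, the total weight crossing any gap is at most $2\eta$. Over all strands, the added length is $O(\ell(x_1))$.

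\emph{Replacing the arcs inside the strand.} Delete all arcs inside the strand and put $A'_i-D'_i$ on $(v_i,v_{i+1})$. This number differs from $f_i$ by at most $\eta$, so it is positive. Flow conservation now holds again, and each $v_i$ has load at least $1$ by \eqref{eq:cover}. In effect, each \emph{jump} $(v_p,v_q)$ with $q\ge p+2$ has been rerouted along the strand, the backward arcs are gone, and the arcs $(v_i,v_{i+1})$ have changed by at most $\eta$ beyond that.

The rerouting might be expensive, so we undo as much of it as possible. Go through the jumps, and move each one back to its own arc until it is fully restored or some vertex strictly between its ends has load exactly $1$. Afterwards, each jump that is still partly rerouted passes through a vertex of load $1$. If it spans gap $i$, it passes through the nearest such vertex on the left or on the right of this gap. So the rerouted value across any gap is at most $2$. Each arc $(v_i,v_{i+1})$ therefore carries at most $x_1(v_i,v_{i+1})+\eta+2$.

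Let $x$ be the flow obtained after treating all strands, and let $E'=\supp(x)$. We have shown $\ell(x)=O(\ell(x^*))$. It remains to bound the load of a set $U$.

Suppose that $U$ lies within one strand. Since there are no backward arcs, $U$ contains no cycle of $\supp(x)$. All flow into the first vertex of $U$ comes from outside $U$, so $\rho_x(U)\ge1$.

Otherwise $\rho_{x_1}(U)\ge1+\gamma$. Let $\beta$ be the number of gaps, over all strands, with exactly one of their two adjacent vertices in $U$. The arcs with exactly one end in $U$ have $x_1$-value $2\rho_{x_1}(U)\ge\frac34\beta$. Rerouting jumps does not decrease this quantity. Deleting backward arcs decreases it by at most $\eta\beta$. Changing the arcs $(v_i,v_{i+1})$ decreases it by at most $\eta\beta$. Moving the ends of outer arcs decreases it by at most $4\eta\beta$, because an end that changes sides is moved across one of the $\beta$ gaps. Thus
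\[
\rho_x(U)\ge\rho_{x_1}(U)-3\eta\beta\ge(1-8\eta)\rho_{x_1}(U)\ge(1-\tfrac\gamma4)(1+\gamma)\ge1+\sigma .
\]
So $x$ is feasible and has slack.
\end{proof}

\section{Computing a connected cover}\label{sec:connected}

We start from an integral flow that visits all vertices and connect its cycles by a circulation in a residual graph. This circulation may cancel flow, but only a constant amount per unit present. Thin trees provide this bound. We first add lengths to Theorem~\ref{thm:thin}, by an argument of Oveis Gharan and Saberi~\cite{OS}.

\begin{lemma}\label{lem:thincost}
Let $C_1=64C_0$. In an undirected graph with nonnegative lengths $\ell$ and weights $g$ such that every cut has weight at least $1/4$, one can compute a spanning tree $T$ with $\ell(T)\le C_1\ell(g)$ and $|T\cap\delta(S)|\le C_1g(\delta(S))$ for all cuts.
\end{lemma}
\begin{proof}
We may cap the weights at $1$. Let $\kappa$ be the larger of $\lceil8C_0\rceil$ and the number of edges. Taking $\lfloor8\kappa g(e)\rfloor$ copies of each edge $e$ gives a $\kappa$-edge-connected multigraph. As long as each cut retains half of its edges, Theorem~\ref{thm:thin} finds a tree using at most a $2C_0/\kappa$ fraction of each original cut. So we can remove $\lfloor\kappa/(4C_0)\rfloor\ge\kappa/(8C_0)$ edge-disjoint such trees one after another. The shortest of them has both properties.
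\end{proof}

\begin{lemma}\label{lem:anchor}
There is a constant $C_2$ with the following property. Let $g$ be a circulation in a digraph with nonnegative lengths in which some nodes are \emph{anchors}. Suppose $g(\delta^-(Q))\ge1$ for every nonempty node set $Q$ without anchors. One can compute an integral circulation $R$ on $\supp(g)$, with $R\le C_2(g+1)$ and $\ell(R)=O(\ell(g))$, such that every node is connected to an anchor in the undirected support of $R$.
\end{lemma}
\begin{proof}
Ignoring directions, partition the nodes into the maximal sets that induce subgraphs in which every cut has weight at least $1/4$. These are the strong components in the sense of Bencz\'ur and Karger~\cite{BK}; singletons are allowed. After contracting them, every subgraph on $p\ge2$ nodes has a cut of weight below $1/4$. By induction it has total weight below $(p-1)/4$, so one of its nodes has degree below $1/2$. Deleting such nodes one by one orders the components so that each has weight below $1/2$ to later ones.

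A component without anchors thus receives more than $1/2$ from earlier components. Apply Lemma~\ref{lem:bundle} to $2g$, the components without anchors, and the arcs entering them from earlier components. Let $h$ be the resulting vector. Let $T$ be the union of the trees that Lemma~\ref{lem:thincost} gives for all components, with arcs in their original directions. By induction along the order, $h+\chi^T$ connects every node to an anchor.

It remains to restore flow conservation, which we do as in~\cite{AGMOS}. Let $S$ be a node set, and let $\delta(S)$ denote the arcs entering or leaving it. The set $S$ splits at most $4g(\delta(S))$ components, and each of them contributes at most one unit to the imbalance of $h$ on $S$. So the imbalance of $h+\chi^T$ on $S$ is at most
\[
(4+C_1)\,g(\delta(S))=2(4+C_1)\,g(\delta^+(S)).
\]
By Hoffman's theorem, some vector $0\le f\le2(4+C_1)g$ makes $h+\chi^T+f$ a circulation. By flow integrality, we can round the entries of $f$ up or down without increasing its length. Set $R=h+\chi^T+f$.
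\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:connected}]
By flow integrality, we can compute a $1$-cover $Y$ with $\ell(Y)\le\ell(x)$. Decompose it into $k$ paths and some cycles. Let $P$ be the sum of the paths, and let $D$ be the set of vertices of $\Vi$ that they visit.

We define an auxiliary digraph with a circulation $g$. Each $v\in D$ is split into two nodes $v^-$ and $v^+$. Every other vertex $v$ is a single node $v^-=v^+$. For each arc $e=(u,v)$ there are
\begin{enumerate}
\item an \emph{adding} arc $(u^+,v^-)$ of value $x(e)$ and length $\ell(e)$, and
\item a \emph{cancelling} arc $(v^-,u^+)$ of value $P(e)$ and length zero.
\end{enumerate}
For each $v\in D$ there are also arcs $(v^-,v^+)$ and $(v^+,v^-)$ of length zero. Their values are $\rho_x(\{v\})-1$ and $\rho_P(\{v\})-1$, respectively. Since $x$ and $P$ are flows of the same value, $g$ is a circulation.

All nodes except those of $\Vi\setminus D$ are anchors. The hypothesis of Lemma~\ref{lem:anchor} holds because $x$ is feasible. Let $R$ be the circulation it provides, and let $R^+$ and $R^-$ be its values on the adding and cancelling arcs, viewed as vectors on $E$. For an integer constant $W_0>2C_2$, set
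\[
b=W_0Y+R^+-R^- .
\]
On any arc where $g$ is an integer, $R\le2C_2g$. Hence $R^-\le2C_2P$. So $b$ is an integral flow of value $W_0k$ and length $O(\ell(x))$, and it is positive on $\supp(Y)\cup\supp(R^+)$.

No cancelling arc is incident to a vertex $v\in\Vi\setminus D$, so its load is at least $W_0$. For $v\in D$, conservation of $R$ at $v^-$ gives
\[
\rho_b(\{v\})\ge W_0\rho_Y(\{v\})-R(v^+,v^-)\ge W_0\rho_P(\{v\})-2C_2\bigl(\rho_P(\{v\})-1\bigr)\ge W_0 .
\]
Thus $b$ is a $W_0$-cover. In the undirected support of $b$, the vertices of $D$ are connected to $s$ through $P$. Every other vertex of $\Vi$ is connected to $D\cup\{s,t\}$ through $R^+$. Hence $\lambda(b)\ge1$.
\end{proof}

\section{Rounding a cover without deficit}\label{sec:rounding}

We prove Proposition~\ref{prop:round} by Svensson's algorithm~\cite{Svensson}. Its later versions~\cite{STV,TV} add the component containing a distinguished subgraph only once, in the last iteration. We use the same feature to keep the number of walks at $k$. Since this cannot be read off from an approximation guarantee, we give a full proof, with crude constants.

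Let $b$ be a $W$-cover with $\lambda(b)\ge W$, and delete all arcs outside $\supp(b)$. We treat integral vectors as multigraphs. Define vertex weights
\[
w(v)=\frac{\ell(b)}{n}+\sum_{e\in\delta^+(v)}\ell(e)b(e)\qquad\text{for }v\in\Vi .
\]
Then $w(\Vi)\le2\ell(b)$. We assume $\ell(b)>0$; otherwise all remaining arcs have length zero, and we run the algorithm with unit lengths instead. For a subgraph $C$ on vertices of $\Vi$, let $w(C)$ be the weight of its vertex set.

\begin{lemma}\label{lem:local}
Let $H$ be an integral circulation. One can compute an integral flow $F\le3b$ of value $k$ that enters every connected component of $(\Vi,H)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:bundle} to $b/W$, the components $Q_i$, and $E_i=\delta^-(Q_i)$. Each component is strongly connected, so we can add a simple $p_i$-$q_i$ path inside $Q_i$. The result is at most $b+2\le3b$ on every arc.
\end{proof}

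In particular, every subgraph $C$ of $F$ on vertices of $\Vi$ satisfies $\ell(C)\le3w(C)$.

A \emph{piece} is a connected Eulerian multigraph $C$ on vertices of $\Vi$ with $\ell(C)\le6w(C)$. A single vertex is a piece. An \emph{initialization} is a family of pieces $H_1,\dots,H_r$ whose vertex sets partition $\Vi$. We number them so that the weights $w_i=w(H_i)$ are nonincreasing. The \emph{index} of a connected subgraph is $0$ if it contains $s$ or $t$. Otherwise it is the smallest $i$ such that the subgraph meets $H_i$.

We begin with the initialization consisting of single vertices. Given an initialization, set $H=\sum_iH_i$ and repeat the following steps.
\begin{enumerate}[label=\arabic*.]
\item Compute $F$ by Lemma~\ref{lem:local}. Discard the components of $F$ that lie within one component of $(\Vi,H)$. For $i\ge1$, let $F_i$ be the union of the remaining components of index $i$.
\item If $w(F_i)>16w_i$ for some $i$, compute a new initialization by Lemma~\ref{lem:restart} below and restart.
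\item Set $X=\emptyset$. Let $Z$ always denote the component of $(V,H+F+X)$ of largest index. While $Z$ has index $i\ge1$ and some closed walk of length at most $48w_i$ visits both $Z$ and a vertex outside $Z$, add this walk to $X$.
\item Add to $H$ the arcs of $F+X$ that lie in $Z$. If $Z$ has index $0$, return $H$.
\end{enumerate}
The closed walks in step 3 can be found by shortest path computations.

\begin{lemma}\label{lem:restart}
If $w(F_i)>16w_i$, one can compute an initialization for which $\sum_jw_j^2$ is larger by at least $(\ell(b)/n)^2$.
\end{lemma}
\begin{proof}
Let $S$ be the vertex set of $F_i$, and let $\Sigma$ be the total weight of the pieces that meet $S$. Each of them has weight at most $w_i<w(S)/16$. So they can be divided greedily into at most eight groups, each of which covers a part of $S$ of weight at most $w(S)/4$. Choose a group whose total weight $\Sigma'$ is at least $\Sigma/8$.

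Let $H^*$ be the union of $F_i$, $H_i$, and the pieces of this group. It is connected and Eulerian. Moreover,
\[
\ell(H^*)\le3w(S)+6w_i+6\Sigma'\le6\bigl(\tfrac34w(S)+\Sigma'\bigr)\le6w(H^*),
\]
so $H^*$ is a piece. Replace the pieces that meet $S$ by $H^*$ and by single vertices for whatever is left. As $w(H^*)\ge\max\{w(S),\Sigma/8\}$, the sum of squares grows by at least
\[
w(S)\Sigma/8-w_i\Sigma\ge w_i\Sigma\ge(\ell(b)/n)^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
The sum of squares never exceeds $4\ell(b)^2$, so there are at most $4n^2$ restarts. Between restarts, each iteration reduces the number of components of $H$, because $F$ enters all of them. So the algorithm runs in polynomial time.

In every iteration but the last, $Z$ avoids $s$ and $t$, and only a circulation is added. In the last iteration, $Z$ is the only component, and all of $F$ is added. Hence the output is a connected integral flow of value exactly $k$, and thus feasible.

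We bound its length, considering the run after the last restart. The initialization has length at most $6w(\Vi)$, and the last flow $F$ has length at most $3\ell(b)$.

A closed walk added to $X$ while $Z$ has index $i$ joins $H_i$ to a component of smaller index. If the walk is then added to $H$, so is this connection, and index $i$ is never used again. The walks from $X$ therefore contribute at most $48w(\Vi)$.

The remaining arcs come from the graphs $F_i$. In any iteration, $F_i$ is added either completely or not at all, and $\ell(F_i)\le3w(F_i)\le48w_i$. We claim that, for each $i$, a nonempty $F_i$ is added in at most one iteration before the last. Suppose it is added in such an iteration, with final component $Z'$. Then $Z'$ contains $H_i$ and has an index $j$ with $1\le j\le i$. Suppose also that $F_i$ is nonempty in a later iteration. Any of its components meets $H_i$ and, since it was not discarded, has a vertex outside $Z'$. It is a closed walk of length at most $48w_i\le48w_j$. So step 3 would not have ended with $Z'$, a contradiction.

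The total length is thus at most $(6+48+48)\,w(\Vi)+3\ell(b)\le207\,\ell(b)$.
\end{proof}

\section{Conclusions}

We showed that $k$-ATSPP has a constant-factor approximation and a constant integrality gap, independently of the number of walks. The exact bound on this number is preserved by treating the sets of small load separately from all others, as in Zenklusen's algorithm for Path TSP. Once all sets containing a cycle have slack, each averaging step removes one unit of a constant deficit.

Our constant is enormous, and for fixed $k$ the reduction of Li~\cite{Li} gives a far better one. It would be interesting to know whether a small constant is possible for unbounded $k$, and whether the thin tree theorem can be avoided.

\end{document}
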